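\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dive}{\operatorname{div}}

\title{Fractional Choquard equations\\ beyond the Berestycki--Lions conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We ask which nonlinearities $F\in C^1(\R)$ make the equation
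\begin{equation}\tag{P}
(-\Delta)^s u+\mu u=(I_\alpha*F(u))F'(u)\quad\hbox{in $\R^N$}
\end{equation}
solvable, where $s\in(0,1]$ and $I_\alpha$ is the Riesz potential. Cingolani, Gallo and Tanaka found a solution when $F$ is subcritical at zero and at infinity and $F'$ obeys growth bounds. We obtain a solution for every $\mu>0$ with no bound on $F'$, under two conditions which allow $F$ to be supercritical along sequences at both ends. Each condition is optimal up to bounded factors. We also show that the lower critical exponent $\frac{N+\alpha}{N}$ is not the threshold for solvability at the origin, the true one being $\frac{2N}{2N-\alpha}$: if $F$ is nondecreasing and its growth at infinity lies strictly between the two critical powers, then (P) has a positive solution for some $\mu>0$ if and only if
$$\int_0^1\Big(\frac{F(t)^{2N-\alpha}}{t^{2N}}\Big)^{\frac1{N-\alpha}}\,\frac{dt}{t}<\infty .$$
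\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the existence of solutions to the fractional Choquard equation
\begin{equation}\label{eq_main}
(-\Delta)^s u+\mu u=(I_\alpha*F(u))f(u)\quad\hbox{in $\R^N$}.
\end{equation}
Here $N\geq2$, $\mu>0$, $\alpha\in(0,N)$, $I_\alpha(x)=A_{N,\alpha}|x|^{\alpha-N}$ is the Riesz potential, and $F(t)=\int_0^tf$. We take $s\in(0,1]$ with $N>2s$, so that the classical Choquard equation in dimension $N\geq3$ is included. Three exponents will play a role:
$$q_0:=\frac{2N}{2N-\alpha}\ <\ q:=\frac{N+\alpha}{N}\ <\ r:=\frac{N+\alpha}{N-2s}.$$

For $N=3$, $\alpha=2$ and quadratic $F$, equation \eqref{eq_main} describes Pekar's polaron when $s=1$ and massless boson stars when $s=\frac12$; see \cite{CGT,MS13} for the physical background. For pure powers $F(t)=|t|^p$ the range of existence is $q<p<r$ \cite{DSS,MS15}, and for this reason $q$ and $r$ are called the lower and the upper critical exponent.

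General nonlinearities, in the spirit of Berestycki and Lions \cite{BL}, were treated by Moroz and Van Schaftingen \cite{MS15} for $s=1$, and by Cingolani, Gallo and Tanaka \cite{CGT} for $s<1$. Their assumptions are:
\begin{itemize}
\item[(f1)] $f\in C(\R,\R)$;
\item[(f2)] $|tf(t)|\leq C(|t|^q+|t|^r)$ for all $t\in\R$;
\item[(f3)] i) $F(t)=o(|t|^q)$ as $t\to0$, \quad ii) $F(t)=o(|t|^r)$ as $|t|\to\infty$;
\item[(f4)] $F(t_0)\neq0$ for some $t_0$.
\end{itemize}
Replacing $F(t)$ by $F(-t)$ if needed, we always take $t_0>0$. Theorem 1.1 of \cite{CGT} states that, under (f1)--(f4), there is a radial solution of Mountain Pass type which satisfies the Pohozaev identity
\begin{equation}\label{eq_poh}
\frac{N-2s}{2}\norm{(-\Delta)^{s/2}u}_2^2+\frac N2\mu\norm u_2^2=\frac{N+\alpha}{2}\int_{\R^N}(I_\alpha*F(u))F(u)\,dx
\end{equation}
and has least energy among the nontrivial radial functions that satisfy it.

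These assumptions are usually regarded as almost necessary. They are kept in later work on multiplicity \cite{CGT24} and on more general operators \cite{AGN,CCD}. Nonlinearities of exactly critical growth have also been studied, and there lower order terms decide whether ground states exist; see \cite{MW} and its references.

\medskip

We shall see that (f2) can be removed and that (f3) is far from necessary. For $t>0$ set
\begin{equation}\label{eq_W}
F^*(t):=\max_{[0,t]}|F|,\qquad w(t):=\Big(\frac{F^*(t)^{2N-\alpha}}{t^{2N}}\Big)^{\frac1{N-\alpha}},\qquad W(t)=W_F(t):=\int_0^tw(\sigma)\,\frac{d\sigma}{\sigma}.
\end{equation}
A function $h\geq0$ is \emph{almost increasing} on an interval if, for some $C$, we have $h(t)\leq Ch(t')$ whenever $t\leq t'$. It is \emph{almost decreasing} if instead $h(t')\leq Ch(t)$. Our conditions are:
\begin{itemize}
\item[(g1)] $W$ is finite, and $t^{-\alpha/N}W(t)$ is not almost decreasing on $(0,t_0]$;
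\item[(g2)] $t^{-r}|F(t)|$ is not almost increasing on $[t_0,\infty)$.
\end{itemize}
Given (f4), they hold as soon as
\begin{equation}\label{eq_liminf}
\liminf_{t\to0^+}\frac{W(t)}{t^{\alpha/N}}=0,\qquad \liminf_{t\to+\infty}\frac{|F(t)|}{t^r}=0,
\end{equation}
and (f3) implies \eqref{eq_liminf} with limits in place of lower limits.

By a \emph{weak solution} we mean a function $u\in H^s(\R^N)$ with $F(u)\in L^{\frac{2N}{N+\alpha}}(\R^N)$ and $(I_\alpha*F(u))f(u)\in L^1_{loc}(\R^N)$, which satisfies \eqref{eq_main} in the sense of distributions. Under (f2) this is the notion used in \cite{CGT}. Our main result is the following.

\begin{Theorem}\label{th_main}
Assume \textnormal{(f1)} and \textnormal{(f4)}, and let $\mu>0$.
\begin{itemize}
\item[\rm(i)] If \textnormal{(g1)} and \textnormal{(g2)} hold, then \eqref{eq_main} has a nontrivial, bounded, radial weak solution $u\geq0$ which satisfies \eqref{eq_poh} and
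\begin{equation}\label{eq_moment}
\int_{\R^N}\big(|x|^{N-\alpha}u^2+|F(u)|\big)\,dx<\infty .
\end{equation}
When $s<1$, this solution is positive everywhere.
\item[\rm(ii)] If \textnormal{(f3)} holds, then \eqref{eq_main} has a bounded radial weak solution of Mountain Pass type, which satisfies \eqref{eq_poh} and has least energy among the nontrivial radial functions satisfying \eqref{eq_poh}.
\end{itemize}
\end{Theorem}

Part (ii) is \cite[Theorem 1.1]{CGT} without (f2). Part (i) goes well beyond it. For instance, it applies when
\begin{equation}\label{eq_example}
F(t)=t^{\,q+\gamma\sin\log|\log t|}\ \hbox{ near $0^+$},\qquad F(t)=t^{\,r+\sin\log\log t}\ \hbox{ near $+\infty$},
\end{equation}
with $0<2\gamma<q-q_0$. Indeed, in this case $W\leq Cw$ near zero, so that \eqref{eq_liminf} holds. In such a generality there is no least energy to speak of.

\begin{Corollary}\label{cor_many}
Assume \textnormal{(f1)}, \eqref{eq_liminf} and $\sup_{t>0}|F(t)|/(t^q+t^r)=\infty$, as in \eqref{eq_example}. Then for every $\mu>0$ there is a sequence of solutions as in Theorem \ref{th_main}\,\textnormal{(i)} whose energies are positive and tend to zero.
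\end{Corollary}

We write $h_1\asymp h_2$ if $C^{-1}h_1\leq h_2\leq Ch_1$. Conditions (g1) and (g2) depend only on the classes of $W$ and $|F|$ under this relation. The next result shows that neither can be replaced by a weaker condition of this kind.

\begin{Theorem}\label{th_opt}
Assume \textnormal{(f1)} and \textnormal{(f4)}.
\begin{itemize}
\item[\rm(i)] If \textnormal{(g1)} fails, there is $\tilde F$ satisfying \textnormal{(f1), (f3,ii), (f4)}, with $W_{\tilde F}\asymp W_F$ on $(0,t_0]$, for which \eqref{eq_main} has no nontrivial bounded weak solution for any $\mu>0$.
\item[\rm(ii)] If \textnormal{(g2)} fails, there is $\tilde F$ satisfying \textnormal{(f1), (f3,i), (f4)}, with $\tilde F\asymp|F|$ on $[t_0,\infty)$, for which the same conclusion holds.
\end{itemize}
\end{Theorem}

If we are free to choose the frequency, the finiteness of $W$ is the only requirement at the origin. For each nondecreasing $F$ it is also necessary.

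\begin{Theorem}\label{th_iff}
Assume \textnormal{(f1)}, $f\geq0$ on $(0,\infty)$, and
\begin{equation}\label{eq_between}
\limsup_{t\to+\infty}\frac{|F(t)|}{t^q}=\infty,\qquad\liminf_{t\to+\infty}\frac{|F(t)|}{t^r}=0 .
\end{equation}
Then the following are equivalent:
\begin{itemize}
\item[\rm(1)] for some $\mu>0$, \eqref{eq_main} has a nontrivial nonnegative weak solution;
\item[\rm(2)] for all large $\mu$, \eqref{eq_main} has a positive, bounded, radial weak solution satisfying \eqref{eq_poh};
\item[\rm(3)] $W(1)<\infty$.
\end{itemize}
\end{Theorem}

As an example, take $F(t)=t^a+t^b$ with $1<a<b$ and $q<b<r$. A positive solution exists for some $\mu$ exactly when $a>q_0$, whereas (f3) requires $a>q$. If $t^a$ is replaced near zero by $t^{q_0}|\log t|^{-\gamma}$, the condition becomes $\gamma>\frac{N-\alpha}{2N-\alpha}$. The exponent $q_0$ already appears in \cite{MS13}: for $s=1$ and $F(t)=t^p$ with $1<p<2$, it is the threshold for the existence of positive \emph{supersolutions} in exterior domains. As far as we know, Theorems \ref{th_main}\,(i), \ref{th_opt} and \ref{th_iff} are new also for $s=1$.

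We do not claim that (g1) and (g2) are necessary for an individual $F$, as the critical case shows. We also leave open what happens for small $\mu$ in Theorem \ref{th_iff} when (3) holds and (g1) fails.

\medskip

The main obstacle lies at the origin. Under (g1) the energy need not be finite on $H^s(\R^N)$, and its infimum on the Pohozaev set may be zero. Moreover $F$ cannot be truncated near zero, since every solution takes arbitrarily small values. We therefore minimize under the additional constraint $\int F^*(u)\leq m$. Comparing a minimizer with its cut-offs, we prove that $\int|x|^{N-\alpha}u^2\leq Cm^2$. The function $W$ converts this moment bound back into a bound for $\int F^*(u)$, and for a suitable $m$ the constraint turns out to be inactive.

Several of the tools are classical. Minimization on a sublevel set of the Pohozaev functional goes back at least to \cite{Sha}, and truncation at a zero of the nonlinearity to \cite{BL}. De Giorgi's iteration was applied to minima of nondifferentiable functionals in \cite{GG}. Conditions on a lower limit of the primitive are known for Dirichlet problems, with a different scaling \cite{OZ}. Our proof of necessity slides a compactly supported subsolution, as in \cite{CS}.

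\medskip

Section \ref{sec_prel} fixes the notation and collects some estimates. In Section \ref{sec_ground} we study constrained minima and prove Theorem \ref{th_main}\,(ii). The other existence results are obtained in Section \ref{sec_beyond}, and the nonexistence results in Section \ref{sec_non}. Appendix \ref{sec_app} contains the Pohozaev identity needed for Theorem \ref{th_opt}.

\section{Preliminaries}\label{sec_prel}

We set $\beta:=N-\alpha$, $\kappa:=1+N/\beta>2$ and $2^*_s:=\frac{2N}{N-2s}$. Then $w(t)=(F^*(t)/t^{q_0})^\kappa$, $1<q_0<q<2$, and
$$\frac{2r}{q}=2^*_s,\quad 2-q=\frac\beta N,\quad \kappa q_0=\frac{2N}{\beta},\quad \kappa(q_0-1)=\frac\alpha\beta,\quad\kappa(q-q_0)=\frac\alpha N .$$
Since $F^*$ is nondecreasing, $w(t)\leq C\int_t^{2t}w(\sigma)\frac{d\sigma}\sigma$. Hence
\begin{equation}\label{eq_dyadic}
\sup_{0<t\leq\delta}w(t)+\sum_{j\geq0}w(2^{-j}\delta)\leq CW(2\delta).
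\end{equation}
In particular, if $W$ is finite, then $F^*(t)=o(t^{q_0})$ at zero and $f(0)=0$.

We write $[u]:=\norm{(-\Delta)^{s/2}u}_2$ and $\norm u^2:=[u]^2+\norm u_2^2$. For $s<1$,
$$[u]^2=c_{N,s}\iint\frac{|u(x)-u(y)|^2}{|x-y|^{N+2s}}\,dx\,dy .$$
For all $s\in(0,1]$, composition with a $1$-Lipschitz function vanishing at zero does not increase $[\,\cdot\,]$. If $u_k$ denotes the truncation of $u$ at the levels $\pm k$, then $u_k$ and $u-u_k$ are nondecreasing functions of $u$, and so
\begin{equation}\label{eq_trunc}
[u]^2\geq[u_k]^2+[(|u|-k)_+]^2 .
\end{equation}
We use the Sobolev inequality $\norm u_{2^*_s}\leq C[u]$, and the compactness of the embedding of the radial subspace $H^s_r(\R^N)$ into $L^p(\R^N)$ for $2<p<2^*_s$ \cite{Lio}.

The Riesz potential satisfies
\begin{equation}\label{eq_HLS}
\Big|\int(I_\alpha*g)h\Big|\leq C\norm g_{2/q}\norm h_{2/q},\qquad
\norm{I_\alpha*g}_\infty\leq C\norm g_\infty^{2/q-1}\norm g_{2/q}^{2-2/q}.
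\end{equation}
The first estimate is the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL}. For the second, we split the kernel at $|x|=\rho$, which gives the bound $C(\rho^\alpha\norm g_\infty+\rho^{-\beta/2}\norm g_{2/q})$, and optimize in $\rho$. The same splitting shows that $I_\alpha*g$ is continuous for $g\in L^{2/q}\cap L^\infty$.

For $a>0$ the operator $((-\Delta)^s+a)^{-1}$ is the convolution with a positive, radially nonincreasing kernel $\mc K_a\in L^1(\R^N)$ \cite[Section 3]{FQT}. For $u\in H^s(\R^N)$ and $h\in L^2(\R^N)$, testing with the negative part of $u-\mc K_a*h$ gives
\begin{equation}\label{eq_comp}
((-\Delta)^s+a)u\geq h\ \hbox{ in the sense of distributions}\quad\Longrightarrow\quad u\geq\mc K_a*h .
\end{equation}

\begin{Remark}\label{rem_scal}
Let $\tau>0$. The substitution $u(x)=\tau v(\mu^{\frac1{2s}}x)$ turns \eqref{eq_main} into the same equation with $\mu=1$ and with nonlinearity $\mu^{-\frac{\alpha+2s}{4s}}\tau^{-1}F(\tau\,\cdot)$. It preserves \eqref{eq_poh} and multiplies the energy by a positive constant. Our assumptions are unchanged when $F$ is multiplied by a positive constant, so \emph{from now on we take $\mu=1$}. Large $\mu$ corresponds to replacing $F$ by a small multiple of itself.
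\end{Remark}

We define
$$\mc D(u):=\int(I_\alpha*F(u))F(u),\qquad \mc A(u):=\frac1r[u]^2+\frac1q\norm u_2^2,\qquad \mc B(u):=\frac12\big(\norm u^2-\mc A(u)\big).$$
Both $\mc A(u)$ and $\mc B(u)$ are combinations of $[u]^2$ and $\norm u_2^2$ with positive coefficients. Identity \eqref{eq_poh} reads $\mc A(u)=\mc D(u)$, and the \emph{energy} is
\begin{equation}\label{eq_J}
\mc J(u):=\frac12\norm u^2-\frac12\mc D(u)=\mc B(u)+\frac12\big(\mc A(u)-\mc D(u)\big).
\end{equation}

\begin{Lemma}\label{lem_plateau}
There are $c>0$ and a radial $\psi\in C_c^\infty(B_2)$, with $0\leq\psi\leq1$ and $\psi=1$ on $B_1$, both depending only on $N$ and $\alpha$, such that
$$\mc D\big(t\psi(\cdot/L)\big)\geq c\,F(t)^2L^{N+\alpha}\quad\hbox{for all $L>0$},$$
whenever $|F(\theta t)|\leq|F(t)|$ for all $\theta\in[0,1]$.
\end{Lemma}

\begin{proof}
By scaling let $L=1$. If $\psi$ is supported in $B_{1+\eta}$, then $F(t\psi)=F(t)(\one_{B_1}+e)$ with $|e|\leq\one_{B_{1+\eta}\setminus B_1}$. By \eqref{eq_HLS} it suffices to take $\eta$ small.
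\end{proof}

Radial functions in $H^s(\R^N)$ obey no pointwise decay estimate when $s\leq\frac12$. The next lemma serves as a substitute.

\begin{Lemma}\label{lem_cone}
If $g\geq0$ is radial and $0<\eta\leq\frac12$, then
$$\iint_{|x-y|<\eta|x|}I_\alpha(x-y)g(x)g(y)\,dx\,dy\leq C\eta^{\frac{(N-1)\alpha}N}\norm g_{2/q}^2 .$$
\end{Lemma}

\begin{proof}
Take a maximal $\eta$-separated set $\{e_i\}$ in the unit sphere; it has at most $C\eta^{1-N}$ points. Let $\Gamma_i:=\{x:|\frac x{|x|}-e_i|<3\eta\}$. If $|x-y|<\eta|x|$, then $|\frac x{|x|}-\frac y{|y|}|<2\eta$, so $x$ and $y$ lie in a common cone $\Gamma_i$. By \eqref{eq_HLS} and radial symmetry, the integral is at most
$$C\sum_i\norm{g\one_{\Gamma_i}}_{2/q}^2\leq C\eta^{1-N}\eta^{(N-1)q}\norm g^2_{2/q},$$
which is the claim.
\end{proof}

\begin{Lemma}\label{lem_pos}
Assume \textnormal{(f1)}. Let $u$ be a bounded weak solution and $h:=(I_\alpha*F(u))f(u)$. Then $u=\mc K_1*h$, and both $u$ and $h$ are bounded and continuous. If moreover $s<1$, $f(0)=0$ and $0\leq u\not\equiv0$, then $u>0$.
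\end{Lemma}

\begin{proof}
By \eqref{eq_HLS}, $h$ is bounded. By density we may then test the equation with $\mc K_1*\varphi\in H^s\cap L^1$, where $\varphi\in C_c^\infty$. This gives $u=\mc K_1*h$, so $u$ is continuous, and hence so is $h$.

For the last claim suppose that $u(x_0)=0$. Then the continuous function $(-\Delta)^su=h-u$ vanishes at $x_0$. Pick a nonzero $\varphi\in C_c^\infty(\R^N\setminus\{x_0\})$ with $0\leq\varphi\leq u$. Since $(-\Delta)^s\varphi(x_0)<0$, we have $(-\Delta)^s(u-\varphi)\geq c>0$ in a ball $B$ around $x_0$. Choose $\zeta\in C_c^\infty(B)$ with $\zeta(x_0)>0$ and $(-\Delta)^s\zeta\leq c$. The weak maximum principle in $B$ gives $u-\varphi\geq\zeta$, which is false at $x_0$.
\end{proof}

\section{Constrained minima and ground states}\label{sec_ground}

In the three lemmas of this section $F$ is only continuous, with $F(0)=0$. We set $G(t):=\max_{|\sigma|\leq|t|}|F(\sigma)|$, fix $m\in(0,\infty]$, and assume
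\begin{equation}\label{eq_G}
G(t)=o(|t|^r)\ \hbox{ as $|t|\to\infty$};\qquad \hbox{if $m=\infty$, also }\ G(t)=o(|t|^q)\ \hbox{ as $t\to0$}.
\end{equation}
Let $G_0:=G$ if $m<\infty$, and $G_0(t):=t^2$ if $m=\infty$. Fix $p\in(2,2^*_s)$. Since $2/q>1$, for every $\eta>0$ we have
\begin{equation}\label{eq_Gsplit}
G(t)^{2/q}\leq\eta\big(G_0(t)+|t|^{2^*_s}\big)+C_\eta|t|^p .
\end{equation}
Thus $\mc D$ is well defined on the first of the sets
$$X_m:=\Big\{u\in H^s_r(\R^N):\int G(u)\leq m\Big\},\qquad \mc M_m:=\big\{u\in X_m\setminus\{0\}:\mc A(u)\leq\mc D(u)\big\}.$$
By a \emph{minimizer} we mean a minimum point $u$ of $\mc B$ on $\mc M_m$, and we write $g:=G(u)$.

\begin{Lemma}\label{lem_min}
If $\mc M_m\neq\emptyset$ and $\inf_{\mc M_m}\mc B>0$, then a minimizer exists. Every minimizer $u$ satisfies $\mc A(u)=\mc D(u)$. Moreover, for all $v\in H^s_r(\R^N)$ with $|v|\leq|u|$,
\begin{equation}\label{eq_quasi}
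\min\big\{\mc A(u)-\mc A(v),\ \mc B(u)-\mc B(v)\big\}\leq4\int_{\{v\neq u\}}(I_\alpha*g)g .
\end{equation}
\end{Lemma}

\begin{proof}
A minimizing sequence is bounded, so we may assume that $u_n\to u$ weakly in $H^s$, strongly in $L^p$ and almost everywhere. By Fatou's lemma $u\in X_m$. The integrals of $G_0(u_n)+|u_n|^{2^*_s}$ are bounded, so \eqref{eq_Gsplit} and Vitali's theorem give $F(u_n)\to F(u)$ in $L^{2/q}$. Hence $\mc D(u)\geq\limsup\mc A(u_n)>0$. By weak lower semicontinuity, $u$ belongs to $\mc M_m$ and is a minimizer.

If $\mc A(u)<\mc D(u)$, then $u(\cdot/\theta)\in\mc M_m$ for $\theta<1$ close to $1$, and $\mc B(u(\cdot/\theta))<\mc B(u)$. Therefore $\mc A(u)=\mc D(u)$.

In proving \eqref{eq_quasi} we may assume $\mc B(v)<\mc B(u)$. Then $v\in X_m\setminus\mc M_m$, so $\mc A(v)\geq\mc D(v)$ and
$$\mc A(u)-\mc A(v)\leq\mc D(u)-\mc D(v)=\int\big(I_\alpha*(F(u)+F(v))\big)\big(F(u)-F(v)\big).$$
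It remains to note that $|F(u)|\leq g$ and $|F(v)|\leq g$.
\end{proof}

Inequality \eqref{eq_quasi} does not involve $f$. All our estimates for minimizers rest on it.

\begin{Lemma}\label{lem_bound}
For every $M>0$ there is $\eps_1=\eps_1(N,s,\alpha,M)\in(0,1)$ with the following property. If $u$ is a minimizer with $\norm u_{2^*_s}+\norm g_{2/q}\leq M$, and if $T>0$ is such that $G(t)\leq\eps_1t^r$ for all $t\geq T/4$, then $|u|\leq T/2$.
\end{Lemma}

\begin{proof}
In this proof the constants may depend on $M$. For $k\geq T/4$ let $E:=\{|u|>k\}$ and $a(k):=\int_E|u|^{2^*_s}$. Recalling that $r<2r/q=2^*_s$ and using \eqref{eq_HLS}, we have
$$\norm{g\one_E}_{2/q}^2\leq\eps_1^2a(k)^q,\qquad \int_Eg\leq\eps_1k^{r-2^*_s}a(k),\qquad\norm{I_\alpha*(g\one_{E^c})}_\infty\leq Ck^{2^*_s-r}.$$
Hence $\int_E(I_\alpha*g)g\leq C\eps_1a(k)$. We take $v=u_k$ in \eqref{eq_quasi}. By \eqref{eq_trunc} and the Sobolev inequality,
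$$\norm{(|u|-k)_+}_{2^*_s}^2\leq C\eps_1a(k).$$
Let $k_j:=T(\frac12-2^{-j-2})$ for $j\geq0$. On $\{|u|>k_{j+1}\}$ we have $|u|\leq2^{j+2}(|u|-k_j)$, so
$$a(k_{j+1})\leq\big(C4^j\eps_1a(k_j)\big)^{2^*_s/2},\qquad a(k_0)\leq M^{2^*_s}.$$
Since $2^*_s/2>1$, this recursion forces $a(k_j)\to0$ when $\eps_1$ is small enough.
\end{proof}

\begin{Lemma}\label{lem_EL}
Let $u$ be a bounded minimizer, and let $F$ be of class $C^1$ in a neighborhood of $[-\norm u_\infty,\norm u_\infty]$. If $m<\infty$, assume also that $\int g<m$. Then $u$ is a weak solution of \eqref{eq_main}.
\end{Lemma}

\begin{proof}
The function $(I_\alpha*F(u))f(u)$ is bounded by \eqref{eq_HLS}. Let $\varphi\in C_c^\infty(\R^N)$ be radial and $v_t:=u+t\varphi$. For small $|t|$, the map $t\mapsto F(v_t)\in L^{2/q}$ is of class $C^1$; if $m<\infty$, the map $t\mapsto\int G(v_t)$ is continuous. By the implicit function theorem, the equation
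$$\frac{\theta^{-\alpha-2s}}r[v_t]^2+\frac{\theta^{-\alpha}}q\norm{v_t}_2^2=\mc D(v_t)$$
has a $C^1$ solution $\theta(t)$ with $\theta(0)=1$. For small $|t|$ the function $z_t:=v_t(\cdot/\theta(t))$ belongs to $\mc M_m$ and satisfies $\mc A(z_t)=\mc D(z_t)$. Thus $\mc J(z_t)=\mc B(z_t)$ has a minimum at $t=0$, and
$$0=\frac d{dt}\mc J(z_t)\Big|_{t=0}=\frac d{dt}\mc J(v_t)\Big|_{t=0}+\theta'(0)\,\frac{N+\alpha}2\big(\mc A(u)-\mc D(u)\big).$$
The last term vanishes, so the equation holds against radial test functions. Averaging over rotations extends it to all test functions.
\end{proof}

Under (f3) we may take $m=\infty$, and the proof of Lemma \ref{lem_min} shows that $\mc J$ is continuous on $H^s_r(\R^N)$. As in \cite{CGT}, a solution is \emph{of Mountain Pass type} if its energy equals
$$l:=\inf\Big\{\max_{[0,1]}\mc J\circ\gamma:\ \gamma\in C([0,1],H^s_r(\R^N)),\ \gamma(0)=0,\ \mc J(\gamma(1))<0\Big\}.$$

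\begin{proof}[Proof of Theorem \ref{th_main}\,\textnormal{(ii)}]
By (f4) there is $t$ with $|F(t)|=G(t)>0$, so $\mc M_\infty\neq\emptyset$ by Lemma \ref{lem_plateau} with $L$ large. Since $\mc D(v)\leq C(\norm v^{2q}+\norm v^{2r})$, we have $\inf_{\mc M_\infty}\mc B>0$. Lemma \ref{lem_min} gives a minimizer $u$. It is bounded by Lemma \ref{lem_bound} with $T$ large, and it is a weak solution by Lemma \ref{lem_EL}. By \eqref{eq_J} it has least energy among the nontrivial radial functions satisfying \eqref{eq_poh}.

We identify its level as in \cite[Section 3]{CGT}. Along the path $\theta\mapsto u(\cdot/\theta)$, which starts at $0$, the energy is maximal at $\theta=1$ and eventually negative. Hence $l\leq\mc J(u)$. Conversely, by \eqref{eq_J} every admissible path ends in the closed set $\mc M_\infty$. At its first point in $\mc M_\infty$ we have $\mc A=\mc D$, and so $\mc J=\mc B\geq\mc B(u)=\mc J(u)$ there.
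\end{proof}

\section{Existence beyond subcritical growth}\label{sec_beyond}

We compare $F$ with the family of critical nonlinearities
$$H_\tau(t):=\max\{\tau^{1-q}t^q,\ \tau^{1-r}t^r\},\qquad\tau>0,$$
which is decreasing in $\tau$. The remaining existence results all follow from one quantitative criterion.

\begin{Proposition}\label{prop_window}
There are $\eps,C>0$, depending only on $N,s,\alpha$, with the following property. Assume \textnormal{(f1)}, and let $\tau>0$ and $0<\delta\leq\bar t\leq T$ satisfy
\begin{itemize}
\item[\rm(a)] $F^*(\bar t)\geq H_\tau(\bar t)$;
\item[\rm(b)] $\tau^{\alpha/\beta}\,W(2\delta)\leq\eps\min\{1,\delta/\tau\}^{\alpha/N}$;
\item[\rm(c)] $\tau^{r-1}F^*(T)\leq\eps T^r$, or $f(T)=0$.
\end{itemize}
Then \eqref{eq_main} has a nontrivial radial weak solution $u$ satisfying \eqref{eq_poh}, \eqref{eq_moment}, $0\leq u\leq T$ and $\norm u\leq C\tau$.
\end{Proposition}

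\begin{proof}
We shall first choose a large number $\Lambda\geq1$, and then $\eps$ so that $\eps\Lambda^{\alpha/\beta}$ is small. All the constants $c,C$ below depend only on $N,s,\alpha$, and not on $\Lambda$ or $\eps$.

\smallskip
\textbf{Step 1. Normalization.}
Conditions (b) and (c) persist when $\tau$ decreases. Decreasing $\tau$ and changing $\bar t$, we may assume that $F^*\leq H_\tau$ on $[\delta,T]$, with equality at $\bar t$. We then replace $F$ by $\tau^{-1}F(\tau\,\cdot)$ and divide $\delta,\bar t,T$ by $\tau$. This replaces $W$ by $\tau^{\alpha/\beta}W(\tau\,\cdot)$, so by Remark \ref{rem_scal} we may assume $\tau=1$. We write $H:=H_1$.

For $\min\{1,\delta\}\leq t\leq\delta$, condition (b) and \eqref{eq_dyadic} give
$$F^*(t)\leq C\eps^{1/\kappa}\min\{1,\delta\}^{q-q_0}t^{q_0}\leq C\eps^{1/\kappa}t^q<H(t).$$
Hence $\bar t>\delta$. Since $F^*\leq H<H(\bar t)$ on $[\delta,\bar t)$, it follows that $|F(\bar t)|=F^*(\bar t)$. The same estimate allows us to replace $\delta$ by $\min\{1,\delta\}$.

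Finally we redefine $F$ as $0$ on $(-\infty,0)$ and as $F(T)$ on $(T,\infty)$. Since $f(0)=0$, the new $F$ is of class $C^1$, except at $T$ when $f(T)\neq0$. The function $G(t)=F^*(\min\{|t|,T\})$ is bounded, and we have
\begin{gather}
\delta\leq1,\qquad G\leq H\ \hbox{ on $[\delta,\infty)$},\qquad |F(\bar t)|=G(\bar t)=H(\bar t),\label{eq_n1}\\
\sup_{0<t\leq\delta}w(t)+\sum_{j\geq0}w(2^{-j}\delta)\leq C\eps\delta^{\alpha/N}.\label{eq_n2}
\end{gather}
We apply Section \ref{sec_ground} with
$$m:=\Lambda\delta^{-\beta/N}\geq1 .$$

\textbf{Step 2. A minimizer.}
Let $u_0:=\bar t\psi(\cdot/L)$, with $L:=L_0H(\bar t)^{-\frac2{N+\alpha}}$ and $L_0\geq1$. By Lemma \ref{lem_plateau},
$$\mc D(u_0)\geq cL_0^{N+\alpha},\qquad \norm{u_0}^2\leq CL_0^N\,\bar t^{\,2}\big(H(\bar t)^{-2/q}+H(\bar t)^{-2/r}\big)\leq CL_0^N .$$
We fix $L_0=L_0(N,s,\alpha)$ so that $\mc A(u_0)\leq\mc D(u_0)$. Moreover
$$\int G(u_0)\leq CH(\bar t)^{1-2/q}\leq C\delta^{q-2}=C\delta^{-\beta/N},$$
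so $u_0\in\mc M_m$ if $\Lambda$ is large.

Now let $v\in X_m$ and $g_0:=G(v)\one_{\{|v|\leq\delta\}}$. For $0<t\leq\delta$ we have $G(t)^{2/q_0}=t^2w(t)^{\beta/N}$. H\"older's inequality and \eqref{eq_n2} give
$$\norm{g_0}_{2/q}^2\leq\norm{g_0}_1^{\alpha/N}\int g_0^{2/q_0}\leq Cm^{\alpha/N}(\eps\delta^{\alpha/N})^{\beta/N}\norm v_2^2 .$$
Using \eqref{eq_n1} on $\{|v|>\delta\}$, we obtain
\begin{equation}\label{eq_coerc}
\norm{G(v)}_{2/q}^2\leq C(\eps\Lambda^{\alpha/\beta})^{\beta/N}\norm v^2+C\big(\norm v^{2q}+\norm v^{2r}\big)\qquad\hbox{for all $v\in X_m$}.
\end{equation}
Since $\eps\Lambda^{\alpha/\beta}$ is small, \eqref{eq_HLS} and \eqref{eq_coerc} show that $\inf_{\mc M_m}\mc B>0$. By Lemma \ref{lem_min} there is a minimizer $u$. From $\mc B(u)\leq\mc B(u_0)$ and \eqref{eq_coerc} we get
\begin{equation}\label{eq_univ}
\norm u+\norm g_{2/q}\leq C .
\end{equation}
Also $0\leq u\leq T$, since otherwise $\min\{u_+,T\}$ would be an element of $\mc M_m$ with a smaller value of $\mc B$.

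\smallskip
\textbf{Step 3. A moment bound.} We claim that
\begin{equation}\label{eq_mom}
\int|x|^\beta u^2\leq Cm^2 .
\end{equation}
Take smooth radial functions $\chi,\zeta\geq0$ with $\chi^2+\zeta^2=1$, $\zeta=0$ on $B_1$ and $\zeta=1$ outside $B_2$. For $j,n\geq0$ set
$$R_j:=4^j,\quad\chi_j:=\chi(\cdot/R_j),\quad\zeta_j:=\zeta(\cdot/R_j),\quad y_j:=\norm{\zeta_ju}^2,\quad S_n:=1+\sum_{j=0}^nR_j^\beta y_j .$$
By \eqref{eq_univ} we have $y_j\leq C$. Decomposing into annuli, we also have
\begin{equation}\label{eq_Sn}
\int_{B_{R_n}}|x|^\beta u^2\leq CS_n .
\end{equation}
Let $1\leq j\leq n$, and note that $\zeta_{j-1}=1$ outside $B_{R_j/2}$. Inequality \eqref{eq_quasi} with $v=\chi_ju$ gives
\begin{equation}\label{eq_cacc}
y_j\leq C\int_{|x|>R_j}(I_\alpha*g)g+Ce_j,\qquad e_j:=[\chi_ju]^2+[\zeta_ju]^2-[u]^2\geq 0 .
\end{equation}
The sign of $e_j$ follows from the usual localization formula. Indeed, for $s<1$, expanding the squares yields
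$$e_j=c_{N,s}\iint u(x)u(y)\frac{|\chi_j(x)-\chi_j(y)|^2+|\zeta_j(x)-\zeta_j(y)|^2}{|x-y|^{N+2s}}\,dx\,dy .$$
By symmetry it suffices to estimate the part where $|x|>R_j$. The fraction is bounded by $C\min\{1,|x-y|/R_j\}^2|x-y|^{-N-2s}$, a function of $x-y$ whose integral is $CR_j^{-2s}$. So the region $|y|>R_j/2$ contributes at most $CR_j^{-2s}y_{j-1}$. In the region $|y|\leq R_j/2$ the fraction is at most $C|x|^{-N-2s}$, and the contribution is at most $CR_j^{-N/2-2s}y_{j-1}^{1/2}\int_{B_{R_j}}u$. Thus
$$e_j\leq CR_j^{-2s}\Big(y_{j-1}+R_j^{-N}\Big(\int_{B_{R_j}}u\Big)^2\Big).$$
The same bound holds for $s=1$, where $e_j=\int(|\nabla\chi_j|^2+|\nabla\zeta_j|^2)u^2$. By the Cauchy--Schwarz inequality and \eqref{eq_Sn}, $(\int_{B_{R_j}}u)^2\leq CR_j^\alpha S_n$. Therefore
\begin{equation}\label{eq_ej}
R_j^\beta e_j\leq CR_j^{-2s}S_n .
\end{equation}

We split the Choquard term in \eqref{eq_cacc} according to whether $|x-y|<\eta|x|$ or not, where $\eta\leq\frac12$. In the first case both points lie outside $B_{R_j/2}$, where $g=G(\zeta_{j-1}u)$. By \eqref{eq_coerc}, $\norm{G(\zeta_{j-1}u)}_{2/q}^2\leq Cy_{j-1}$. Using Lemma \ref{lem_cone} in the first case and $\int g\leq m$ in the second, we find
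\begin{equation}\label{eq_choq}
\int_{|x|>R_j}(I_\alpha*g)g\leq C\eta^{\frac{(N-1)\alpha}N}y_{j-1}+C\eta^{-\beta}m\int_{|x|>R_j}|x|^{-\beta}g .
\end{equation}
We multiply \eqref{eq_cacc} by $R_j^\beta$ and sum over $j_0<j\leq n$. Since $\sum_{R_j<|x|}R_j^\beta\leq C|x|^\beta$, estimates \eqref{eq_ej} and \eqref{eq_choq} give
$$S_n\leq CR_{j_0}^\beta+C\Big(\eta^{\frac{(N-1)\alpha}N}+R_{j_0}^{-2s}\Big)S_n+C\eta^{-\beta}m^2 .$$
We fix $\eta$ and $j_0$, depending only on $N,s,\alpha$, so that the coefficient of $S_n$ on the right is at most $\frac12$. Then $S_n\leq Cm^2$ for all $n$, and \eqref{eq_mom} follows from \eqref{eq_Sn}.

\smallskip
\textbf{Step 4. The constraint is inactive.}
By \eqref{eq_n1} and \eqref{eq_univ},
$$\int_{\{u>\delta\}}g\leq\delta^{q-2}\norm u_2^2+\norm u_{2^*_s}^{2^*_s}\leq C\delta^{-\beta/N}\leq\frac m4$$
if $\Lambda$ is large. This fixes $\Lambda$. To treat the small values of $u$, let $a>0$ and set, for $j\geq0$,
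$$\delta_j:=2^{-j}\delta,\qquad U_j:=\{\delta_j/2<u\leq\delta_j\},\qquad\rho_j:=\big(aG(\delta_j)\delta_j^{-2}\big)^{1/\beta}.$$
On $U_j\setminus B_{\rho_j}$ we have $g\leq G(\delta_j)\leq4a^{-1}|x|^\beta u^2$, while
$$\int_{U_j\cap B_{\rho_j}}g\leq CG(\delta_j)\rho_j^N=Ca^{N/\beta}w(\delta_j).$$
Summing over $j$ and using \eqref{eq_mom} and \eqref{eq_n2}, we get
$$\int_{\{u\leq\delta\}}g\leq\frac{C_0m^2}a+C\eps a^{N/\beta}\delta^{\alpha/N}$$
with $C_0=C_0(N,s,\alpha)$. For $a=4C_0m$ the right-hand side is at most $\frac m4+C\eps\Lambda^{\alpha/\beta}m$, which is at most $\frac m2$ for small $\eps$. Hence $\int g<m$.

\smallskip
\textbf{Step 5. Conclusion.}
If $f(T)=0$, the modified $F$ is of class $C^1$ on $\R$. Otherwise (c) gives $G(t)\leq4^r\eps t^r$ for $t\geq T/4$, so $u\leq T/2$ for small $\eps$, by \eqref{eq_univ} and Lemma \ref{lem_bound}. In both cases $u$ is a weak solution by Lemma \ref{lem_EL}, and it takes values where $F$ was not modified. Lemma \ref{lem_min} gives \eqref{eq_poh}, and Steps 3 and 4 give \eqref{eq_moment}.
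\end{proof}

To apply the criterion, let $\tau(t)\in(0,\infty]$ be defined by $H_{\tau(t)}(t)=F^*(t)$, that is,
\begin{equation}\label{eq_tau}
\tau(t)=t\max\Big\{\Big(\frac t{F^*(t)}\Big)^{\frac1{q-1}},\ \Big(\frac t{F^*(t)}\Big)^{\frac1{r-1}}\Big\}.
\end{equation}
The maximum equals the first entry exactly when $F^*(t)\leq t$. In the next two lemmas the constants may depend on $F$ and $t_0$.

\begin{Lemma}\label{lem_up}
Assume \textnormal{(f1)}, \textnormal{(g2)} and $|F(t_0)|=F^*(t_0)>0$. Then there are $t_0\leq t_1\leq T$ such that \textnormal{(c)} holds for every $\tau\leq\tau(t_1)$.
\end{Lemma}

\begin{proof}
If $f(T)=0$ for some $T\geq t_0$, we take $t_1=t_0$. Otherwise, since $F(t_0)f(t_0)\geq0$, the function $|F|$ is increasing on $[t_0,\infty)$ and coincides there with $F^*$. Let $h(t):=t^{-r}F^*(t)$. If $\inf_{t\geq t_0}h=0$, we again take $t_1=t_0$, and $T$ with $h(T)$ small. If the infimum is positive, then $t/F^*(t)$ is bounded on $[t_0,\infty)$, and \eqref{eq_tau} gives $\tau(t)^{r-1}\leq C/h(t)$. By (g2) there are $t_0\leq t_1\leq T$ with $Ch(T)\leq\eps h(t_1)$, and (c) follows.
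\end{proof}

\begin{Lemma}\label{lem_low}
Assume \textnormal{(f1)} and \textnormal{(g1)}. Then there are $0<\delta\leq t_2\leq t_0$ such that $\tau(t_2)<\infty$ and \textnormal{(b)} holds for every $\tau\leq\tau(t_2)$.
\end{Lemma}

\begin{proof}
On $(0,t_0]$ the quotient $F^*(t)/t$ is bounded. By \eqref{eq_tau} we have there $\tau(t)\geq ct$ and
$$\tau(t)^{\frac\alpha\beta+\frac\alpha N}=\tau(t)^{\kappa(q-1)}\leq C\Big(\frac{t^q}{F^*(t)}\Big)^\kappa=C\,\frac{t^{\alpha/N}}{w(t)} .$$
Let $k(t):=t^{-\alpha/N}W(t)$. It follows that, for a suitable constant $C'$, any pair $\delta\leq t_2\leq t_0$ with $w(t_2)>C'k(2\delta)t_2^{\alpha/N}$ has the required property.

Suppose that there is no such pair. Then $w(t)\leq C'k(\sigma)t^{\alpha/N}$ whenever $\sigma\leq t\leq t_0$. Integrating, we get
$$W(t)\leq W(\sigma)+\frac{N}\alpha C'k(\sigma)t^{\alpha/N}\leq\Big(1+\frac N\alpha C'\Big)k(\sigma)t^{\alpha/N}.$$
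So $k$ is almost decreasing on $(0,t_0]$, contrary to (g1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}\,\textnormal{(i)}]
We replace $t_0$ by a maximum point $t_0'$ of $|F|$ on $[0,t_0]$. This preserves (g2) and does not increase $\tau(t_0)$. It also preserves (g1), because $W$ is continuous and positive on $[t_0',t_0]$.

Let $\delta\leq t_2\leq t_0\leq t_1\leq T$ be given by Lemmas \ref{lem_up} and \ref{lem_low}, and let $\bar t$ minimize $\tau(\cdot)$ over $\{t_0,t_1,t_2\}$. Then (a), (b) and (c) hold with $\tau=\tau(\bar t)$. Proposition \ref{prop_window} gives a solution $u$, which satisfies
\begin{equation}\label{eq_small}
\norm u\leq C(N,s,\alpha)\,\tau(t_0).
\end{equation}
For $s<1$ it is positive by Lemma \ref{lem_pos}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_many}]
By \eqref{eq_liminf}, conditions (g1) and (g2) hold for every $t_0>0$ with $F(t_0)\neq0$. For $\tau\leq1$ we have $H_\tau(t)\leq\tau^{1-r}(t^q+t^r)$, so $t_0$ can be chosen with $\tau(t_0)$ as small as we wish. We conclude by \eqref{eq_small}, since $\mc J(u)=\mc B(u)$.
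\end{proof}

\begin{Proposition}\label{prop_large}
Assume \textnormal{(f1)}, \eqref{eq_between} and $W(1)<\infty$. Then the conclusion of Theorem \ref{th_main}\,\textnormal{(i)} holds for all large $\mu$.
\end{Proposition}

\begin{proof}
By the first condition in \eqref{eq_between} we can choose $t_0\geq1$ with
$$|F(t_0)|=F^*(t_0)>0,\qquad\Big(\frac{t_0^q}{F^*(t_0)}\Big)^\kappa W(2)\leq\eps .$$
These properties are unchanged when $F$ is multiplied by a positive constant. By Remark \ref{rem_scal}, for large $\mu$ we may therefore assume in addition that $F^*(t_0)\leq t_0$. Then $\tau(t_0)\geq1$ and $\tau(t_0)^{q-1}=t_0^q/F^*(t_0)$, so (b) holds with $\delta=1$ for every $\tau\leq\tau(t_0)$.

The second condition in \eqref{eq_between} gives (g2), so Lemma \ref{lem_up} provides $t_1$ and $T$. We apply Proposition \ref{prop_window} with $\tau=\min\{\tau(t_0),\tau(t_1)\}$, and then Lemma \ref{lem_pos}.
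\end{proof}

\section{Nonexistence}\label{sec_non}

We show first that the finiteness of $W$ is necessary. No growth condition is needed, and the solution is not assumed to be bounded or radial.

\begin{Proposition}\label{prop_nec}
Assume \textnormal{(f1)} and $f\geq0$ on $(0,\infty)$. If \eqref{eq_main} has a nontrivial weak solution $u\geq0$, then $W(1)<\infty$.
\end{Proposition}

\begin{proof}
Let $\phi:=I_\alpha*F(u)\geq0$. We have $F(u)\not\equiv0$, since otherwise $u=0$. By \eqref{eq_comp},
\begin{equation}\label{eq_upos}
u\geq\mc K_2*u>0 ,
\end{equation}
and in particular $u\geq t_*$ in $B_1$ for some $t_*>0$. In the first two steps we prove that there is $C_1=C_1(N,s,\alpha)$ such that, for $R\geq1$ and $t\in(0,t_*]$ with $F(t)>0$,
\begin{equation}\label{eq_spread}
\phi\geq\lambda:=\frac{C_1t^2}{F(t)}\ \hbox{ in $B_{4R}$}\quad\Longrightarrow\quad F(u)\geq2^{-N-2}F(t)\ \hbox{ a.e.\ in $B_{2R}$}.
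\end{equation}

\textbf{Step 1. A subsolution.}
Choose $f_1\in C_c^\infty((0,t))$ with $0\leq f_1\leq f$ on $(0,t)$, such that $F_1(\sigma):=\int_0^\sigma f_1$ satisfies $F_1(t)\geq\frac12F(t)$. Let $v$ minimize
$$\mc I(v):=\frac12\norm v^2-\lambda\int F_1(v)$$
among the functions of $H^s(\R^N)$ that vanish outside $B_1$. Such a $v$ exists because $F_1$ is bounded, and $0\leq v\leq t$ by truncation. For $C_1$ large,
$$-\lambda|B_1|F(\norm v_\infty)\leq\mc I(v)\leq\mc I(t\psi(2\,\cdot))\leq Ct^2-\frac\lambda2|B_{1/2}|F(t)\leq-\frac\lambda4|B_{1/2}|F(t).$$
Hence $F(\norm v_\infty)\geq2^{-N-2}F(t)$. For $0\leq\varphi\in C_c^\infty(\R^N)$ and $\eta>0$ we have $\mc I(v)\leq\mc I((v-\eta\varphi)_+)\leq\mc I(v-\eta\varphi)$. Letting $\eta\to0$, we get
$$(-\Delta)^sv+v\leq\lambda f_1(v)\quad\hbox{in $\R^N$}.$$

\textbf{Step 2. Sliding.}
Let $L:=\lambda\norm{f_1'}_\infty+1$, $h:=\lambda f_1(v)+Lv$ and $V:=\mc K_{1+L}*h$. The function $V$ is uniformly continuous, and $v\leq V$ by \eqref{eq_comp}. We denote translation by $z$ with a subscript, and consider
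$$Z:=\{z\in\overline{B_{3R}}:\ u\geq v_z\ \hbox{ a.e.\ in $\R^N$}\}.$$
This set is closed and contains $0$. Let $z\in Z$. In $B_{4R}$ we have $\phi f(u)\geq\lambda f_1(u)$, and outside $B_{4R}$ we have $v_z=0$. By the choice of $L$,
$$((-\Delta)^s+1+L)u=\phi f(u)+Lu\geq h_z+(u-v_z)\quad\hbox{in $\R^N$}.$$
The function $u-v_z$ is nonnegative, and it is nontrivial by \eqref{eq_upos}. So \eqref{eq_comp} gives $u\geq V_z+c$ in $B_{4R}$ for some $c>0$. Hence $u\geq V_{z'}\geq v_{z'}$ in $B_{4R}$ for all $z'\in\overline{B_{3R}}$ close to $z$, and such $z'$ belong to $Z$.

By connectedness $Z=\overline{B_{3R}}$. By Fubini's theorem $u\geq\norm v_\infty$ a.e.\ in $B_{2R}$. Since $F$ is nondecreasing, \eqref{eq_spread} follows.

\smallskip
\textbf{Step 3. Summation.}
Let $R_j:=2^jR_0$ and $M_j:=\int_{B_{R_j}}F(u)$, where $R_0\geq1$ is such that $M_0>0$. For a suitable $c>0$ we have
$$\phi\geq C_1\lambda_j\ \hbox{ in $B_{4R_j}$},\qquad\lambda_j:=cM_jR_j^{-\beta}.$$
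Clearly $\lambda_{j+1}\geq2^{-\beta}\lambda_j$. Since $F(u)\in L^{2/q}$, H\"older's inequality gives $M_j\leq CR_j^{\beta/2}$, so $\lambda_j\to0$. Therefore the sets
$$E_j:=\big\{t\in(0,t_*]:\ \lambda_{j+1}F(t)<t^2\leq\lambda_jF(t)\big\},\qquad j\geq0,$$
cover $\{t\in(0,t_*]:t^2\leq\lambda_0F(t)\}$. Note that $w(t)=t^2(F(t)/t^2)^\kappa$. On the rest of $(0,t_*]$ we thus have $w(t)\leq Ct^2$, which gives a finite contribution to $W(t_*)$.

Suppose that $E_j\neq\emptyset$. Then $\lambda_{j+1}<\lambda_j$, that is, $M_{j+1}<2^\beta M_j$. For $t\in E_j$ we have $w(t)\leq Ct^2\lambda_j^{-\kappa}$, and by \eqref{eq_spread}
$$M_{j+1}-M_j\geq cR_j^NF(t)\geq cR_j^N\,t^2/\lambda_j .$$
Since $\kappa-1=N/\beta$, we deduce that
$$\int_{E_j}w(t)\frac{dt}t\leq C\lambda_j^{-\kappa}(\sup E_j)^2\leq CM_j^{-N/\beta}(M_{j+1}-M_j)\leq C\int_{M_j}^{M_{j+1}}M^{-N/\beta}\,dM .$$
As $N>\beta$, the sum over $j$ is finite.
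\end{proof}

\begin{proof}[Proof of Theorem \ref{th_iff}]
Proposition \ref{prop_nec} shows that (1) implies (3). Proposition \ref{prop_large} and \eqref{eq_upos} show that (3) implies (2), and (2) obviously implies (1).
\end{proof}

We turn to the optimality of (g1) and (g2).

\begin{proof}[Proof of Theorem \ref{th_opt}]
In each case we construct a nondecreasing $\tilde F\in C^1(\R)$, zero on $(-\infty,0]$ and smooth on $(0,\infty)$, such that
\begin{equation}\label{eq_obstr}
t\tilde F'(t)\leq q\tilde F(t)\ \hbox{ for all $t>0$},\qquad\hbox{or}\qquad t\tilde F'(t)\geq r\tilde F(t)\ \hbox{ for all $t>0$}.
\end{equation}
This is enough. Indeed, let $u$ be a bounded weak solution for a positive multiple of $\tilde F$. By Proposition \ref{prop_app}, either $\norm u^2\leq q\mc A(u)$ or $\norm u^2\geq r\mc A(u)$. Since $q<r$, each inequality forces $u=0$.

(i) If $W\equiv\infty$, we take $\tilde F(t)=t_+^{q_0}$. Otherwise $W$ is finite and $t^{-\alpha/N}W(t)$ is almost decreasing on $(0,t_0]$. The function $\Omega(z):=W(\min\{z^{N/\alpha},t_0\})$ is then positive, bounded and nondecreasing on $(0,\infty)$, it satisfies $\Omega(0^+)=0$, and $\Omega(z)/z$ is almost decreasing. We regularize it by a device familiar from interpolation theory. The function
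$$\Omega_1(z):=\inf_{y>0}\Omega(y)\Big(1+\frac zy\Big)$$
is concave and nondecreasing. Moreover $c\,\Omega\leq\Omega_1\leq2\Omega$, as one sees by treating $y\geq z$ and $y\leq z$ separately. Hence $\Omega_1(z)=\int_0^\infty\min\{z,y\}\,d\nu(y)$ with the nonzero measure $\nu=-\Omega_1''\geq0$. Set
$$\Omega_2(z):=\int_0^\infty\frac{zy}{z+y}\,d\nu(y).$$
Then $\Omega_2$ is smooth, $\Omega_2\asymp\Omega$, $\Omega_2'>0$ and $0\leq-z\Omega_2''\leq2\Omega_2'$. For $t>0$ we define
$$\tilde F(t):=t^q\,\Omega_2'(t^{\alpha/N})^{1/\kappa}.$$
Since $\kappa>2$,
$$1<q-\frac{2\alpha}{N\kappa}\leq\frac{t\tilde F'(t)}{\tilde F(t)}\leq q .$$
So $\tilde F$ is increasing, and it satisfies (f3,ii) and the first alternative in \eqref{eq_obstr}. By \eqref{eq_W}, $W_{\tilde F}(t)=\frac N\alpha\Omega_2(t^{\alpha/N})$, and hence $W_{\tilde F}\asymp W_F$ on $(0,t_0]$. Finally, \eqref{eq_dyadic} gives $\tilde F(t)=o(t^{q_0})$, so $\tilde F'(0^+)=0$ and the extension by zero is of class $C^1$.

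(ii) Here $h(t):=t^{-r}|F(t)|$ is almost increasing on $[t_0,\infty)$. It is therefore comparable to the positive, continuous, nondecreasing function $h_1(t):=\max_{[t_0,t]}h$. Interpolating between the successive points at which $h_1$ doubles, we find a smooth nondecreasing $h_2$ that vanishes on $(-\infty,t_0/2]$ and satisfies $h_2\asymp h_1$ on $[t_0,\infty)$. Then $\tilde F(t):=t_+^rh_2(t)$ satisfies (f3,i) and the second alternative in \eqref{eq_obstr}.
\end{proof}

\appendix

\section{The Pohozaev identity for smooth nonlinearities}\label{sec_app}

Under (f2), the identity for regular solutions is proved in \cite[Section 6]{CGT24}. The nonlinearities of Theorem \ref{th_opt} need not satisfy (f2), so we include a proof, based on the same kernels.

\begin{Proposition}\label{prop_app}
Let $F\in C^1(\R)$ be nondecreasing, zero on $(-\infty,0]$ and smooth on $(0,\infty)$. Then every bounded weak solution $u$ of \eqref{eq_main} satisfies
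$$\norm u^2=\int(I_\alpha*F(u))f(u)u,\qquad\mc A(u)=\mc D(u).$$
\end{Proposition}

\begin{proof}
Let $u\neq0$. By Lemma \ref{lem_pos} and $f\geq0$, the function $u$ is continuous and positive. Since $(-\Delta)^su$ is bounded, $u$ is locally H\"older continuous. If $u\in C^\gamma_{loc}$, then so are $f(u)$, $F(u)$ and $I_\alpha*F(u)$. The interior Schauder estimates (see \cite[Section 2]{RS} for $s<1$) then give $u\in C^{\gamma'}_{loc}$ for all $\gamma'<\gamma+2s$. Hence $u$ is smooth. Let $\chi\in C_c^\infty(\R^N)$ be radially nonincreasing and equal to $1$ near the origin. Testing with $\chi(\cdot/R)u$ and letting $R\to\infty$, we get the first identity.

For $X\in C_c^\infty(\R^N,\R^N)$ let $u_t:=u\circ(\mathrm{id}+tX)^{-1}$. Then $(u_t-u)/t\to-X\cdot\nabla u$ in $C_c^\infty(\R^N)$, so the equation gives $\frac d{dt}\mc J(u_t)|_{t=0}=0$. We compute this derivative after changing variables. Setting
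$$k_\gamma(x,y):=\dive X(x)+\dive X(y)-\gamma\,\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2},$$
we find, for $s<1$,
$$c_{N,s}\iint\frac{|u(x)-u(y)|^2}{|x-y|^{N+2s}}\,k_{N+2s}+\int u^2\dive X=\iint I_\alpha(x-y)F(u(x))F(u(y))\,k_{N-\alpha}.$$
For $s=1$ the first term is replaced by $\int\big(|\nabla u|^2\dive X-2\nabla u\cdot DX\,\nabla u\big)$. We take $X(x)=\chi(x/R)x$. These fields are uniformly Lipschitz, and $k_\gamma\to2N-\gamma$ pointwise as $R\to\infty$. By dominated convergence,
$$(N-2s)[u]^2+N\norm u_2^2=(N+\alpha)\mc D(u),$$
which is the second identity.
\end{proof}

\end{document}
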